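\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\mcH}{\mathcal H}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\one}{\mathbf 1}

\title[Large deviations for primes in short intervals]{Large deviations for primes in short intervals and the limit of the sieve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Gallagher proved that, for fixed $k$ and $\la\ge1$, the proportion of intervals $(n,n+\la\log x]$ with $n\le x$ that contain at least $k$ primes is $O(e^{-ck/\la})$. We prove the bound $O((2+\la)^{-ck/\la})$, unconditionally and uniformly for all $\la\ge 1$ and $k\ge C\la$. When $\la$ and $k/\la$ are large we obtain, in a wide range, the bound $\la^{-(1+o(1))k/(4\la)}$, and we show that this is exactly the best that a sieve majorant of level $x$ can give. We also prove, for $\la\ge1$, Kuperberg's conjectured bound $O(e^{-k/(e\la)})$.
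\end{abstract}
\maketitle

\section{Introduction}

Let $\mcH$ be a set of $k$ integers, and let $\nu_{\mcH}(p)$ be the size of its reduction modulo $p$. Hardy and Littlewood predicted that $n+\mcH$ consists of primes for $(\mathfrak S(\mcH)+o(1))x/(\log x)^k$ integers $n\le x$, where
\[
\mathfrak S(\mcH)=\prod_p\Big(1-\frac{\nu_{\mcH}(p)}p\Big)\Big(1-\frac1p\Big)^{-k}.
\]
By averaging this singular series, Gallagher \cite{Gal} deduced from their conjecture that the number of primes in a random interval of length $\la\log x$ has a Poisson limit with mean $\la$.

How much of the tail of this law can be established with no hypothesis? Throughout, $x\ge3$ is real, $h\ge2$ is an integer, $\la:=h/\log x$, and
\[
I(x;k,h):=\#\{1\le n\le x:\pi(n+h)-\pi(n)\ge k\}.
\]
For fixed $k\ge\la\ge1$, Gallagher \cite[Theorem 2]{Gal} used the sieve to show that $I(x;k,h)\ll xe^{-ck/\la}$ for large $x$. Kuperberg \cite{Kup} took up the problem for growing $k$ and $\la$. For $\la\ge1$ and $k/\la\to\infty$ she proved the bound $x\exp(-(k/\la)^{1/2-o(1)})$ when $k=o((\log x)^{1/6})$. Assuming a uniform Hardy--Littlewood conjecture, she obtained the bound $xe^{-k/(e\la)}$ when $k\le(\log h)^{1/2-\ep}$. Under a hypothesis of the same kind, Jha \cite{Jha} has since proved the Poisson asymptotic in a much larger range, and shown that it eventually fails; see also Freiberg \cite{Fre}. In another direction, variance estimates for sieve weights show that all but a proportion $O(1/\la)$ of the intervals contain $O(\la)$ primes. For this method see Friedlander \cite{Fri,Fri2}, \cite[Chapter 6]{FI}, Matom\"aki \cite{Mat}, and Hooley's earlier work on progressions \cite{Hoo}.

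Our first result is unconditional and puts no upper limit on $k$ or $h$.

\begin{theorem}\label{thm:uniform}
There are absolute constants $c,C>0$ such that, whenever $k\ge C(1+\la)$,
\[
I(x;k,h)\le 3x\left(\frac{\la}{(1+\la)^2}\right)^{ck/(1+\la)}.
\]
In particular,
\begin{equation}\label{eq:main}
I(x;k,h)\le 3x(2+\la)^{-ck/(2\la)}\qquad(\la\ge1,\ k\ge2C\la).
\end{equation}
\end{theorem}

Thus Gallagher's bound holds uniformly, and its exponent can be multiplied by $\log(2+\la)$. For large $\la$ we can identify the constant.

\begin{theorem}\label{thm:sharp}
For every $\ep>0$ there are $C,\delta>0$ such that, for every positive integer $r\le\min\{h^\delta,\ \delta\log x/\log h\}$,
\[
I\big(x;(4+\ep)r\la,h\big)\le x\left(\frac C\la\right)^r.
\]
\end{theorem}

The case $r=1$ is a variance estimate of the kind just mentioned. The new feature is that each further $(4+\ep)\la$ primes save another factor of order $\la$, uniformly in $r$.

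These bounds do not reach the Poisson prediction, which decays like $e^{-k\log k}$ for fixed $\la$. Our third result shows that they are nevertheless the limit of the sieve. Say that a function on $\Z$ has \emph{level} $D$ if it is a real linear combination of indicator functions of residue classes to moduli at most $D$, and write $\E$ for its mean value. Define
\[
I^*(x;k,h):=\inf_F\ \E F,
\]
where $F$ ranges over the nonnegative functions of level $x$ such that $F(n)\ge1$ whenever at least $k$ of $n+1,\dots,n+h$ have no prime factor up to $x$. This is the smallest main term that any sieve majorant of level $x$ can give for $I(x;k,h)/x$, even when all remainder terms are ignored. The proofs of Theorems \ref{thm:uniform} and \ref{thm:sharp} construct such functions, so both theorems also hold with $xI^*$ in place of $I$.

\begin{theorem}\label{thm:limit}
For every $\ep>0$ there are $C,\delta>0$ such that, if $\la\ge1$ and $C\la\le k\le\delta h/\log h$, then
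\[
I^*(x;k,h)\ge (C\la)^{-(1+\ep)k/(4\la)}.
\]
\end{theorem}

Since $I(x;k,h)=0$ for $k>2h/\log h$, this covers essentially the whole range of \eqref{eq:main}, and shows that the sieve can improve \eqref{eq:main} only in the value of the constants. Moreover, if $\la\to\infty$ and $k/\la\to\infty$ with $k/\la=h^{o(1)}$ and $k=o(h/\log h)$, then Theorems \ref{thm:sharp} and \ref{thm:limit} give
\[
I^*(x;k,h)=\la^{-(1+o(1))k/(4\la)}.
\]
Theorem \ref{thm:limit} is a form of the parity obstruction. It concerns the method, and is not a lower bound for $I(x;k,h)$.

When $\la$ is bounded, a good numerical constant in the exponent requires control of
\[
T_k(h):=\sum_{\substack{1\le h_1,\dots,h_k\le h\\ \text{distinct}}}\mathfrak S(\{h_1,\dots,h_k\})
\]
for large $k$. Let $P(y)=\prod_{p\le y}p$ and $V(y)=\prod_{p\le y}(1-1/p)$, and put
\[
N_y(n):=\#\{1\le j\le h:(n+j,P(y))=1\},\qquad \sigma(h,y):=\max_n\frac{N_y(n)}{hV(y)}.
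\]
The martingale of Banks, Ford and Tao \cite{BFT}, which is also the basis of \cite{Jha}, quickly gives the following improvement of the bound $T_k(h)\le (O(h\log k))^k$ in \cite[Theorem 1.2]{Kup}.

\begin{theorem}\label{thm:series}
There is an absolute constant $C$ with $T_k(h)\le(Ch)^k$ for all $k$ and $h$. If $k\to\infty$ and $k=o(h/\log h)$, then $T_k(h)^{1/k}\sim\sigma(h,k)h$.
\end{theorem}

We record three consequences of these results and their proofs.

\begin{corollary}\label{cor:conj}
If $\la\ge1$ and $k\le h^{1/4}$ is a positive integer, then
\[
I(x;k,h)\ll x\exp(-0.37\,k/\la).
\]
If $\la$ exceeds a certain absolute constant, this holds for every $k$.
\end{corollary}

As $0.37>1/e$, this proves \cite[Conjecture 1.10]{Kup} for $\la\ge1$. That conjecture asks for the bound $O(xe^{-k/(e\la)})$ on the number of intervals with exactly $k$ primes when $k\ll(\log h)^2$. The margin in the constant allows a non-integral length to be rounded up. We make no claim about the conjecture for $\la<1$; some lower bound on $\la$ is necessary, as the case $h=2$, $k=1$ shows.

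\begin{corollary}\label{cor:moments}
For all $\la\ge1$ and $r\ge1$,
\[
\Big(\frac1x\sum_{n\le x}(\pi(n+h)-\pi(n))^r\Big)^{1/r}\ll\la\Big(1+\frac r{\log(2+\la)}\Big).
\]
\end{corollary}

The corresponding bound in \cite[Theorem 1.8]{Kup} is $\la r^{2+o(1)}$, for $r=o((\log x)^{1/4})$. Corollary \ref{cor:moments} implies that, on average over $r$-tuples in $[1,h]$, the factor $2^rr!$ in Selberg's bound for prime tuples can be replaced by $O(1)^r$ once $h\ge e^r\log x$.

\begin{corollary}\label{cor:BT}
For every $\ep\in(0,1)$ there is $\delta>0$ such that, if $(\log x)^{1+\ep}\le h\le x^\delta$, then $\pi(n+h)-\pi(n)<\ep h/\log h$ for all but at most $3x^{1-\delta}$ integers $n\le x$.
\end{corollary}

As an illustration, take the test case of \cite{Kup}, namely intervals of length $\log x$ containing at least $\log\log x$ primes. There the proportion of such intervals is bounded by $\exp(-(\log\log x)^{1/2-o(1)})$. Corollary \ref{cor:conj} gives $O((\log x)^{-0.37})$. Kuperberg also raises the prospect of saving every power of $\log x$. By Theorem \ref{thm:limit}, no sieve majorant of level $x$ can do so.

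The unconditional arguments of \cite{Gal} and \cite{Kup} sift each tuple separately. We instead attach a sieve weight to each of $n+1,\dots,n+h$, subtract its expected value, and sort the terms at random into classes. If the interval has too many primes, then $r$ of the class sums are well above their standard deviation. These sums are nearly independent, so the mean square of their product involves only the second moment of a single weight. This is what makes the argument uniform in $r$.

Theorems \ref{thm:uniform} and \ref{thm:sharp} are proved in Section \ref{sec:upper}, Theorem \ref{thm:series} and the corollaries in Section \ref{sec:series}, and Theorem \ref{thm:limit} in Section \ref{sec:limit}.

\section{Upper bounds for the tail}\label{sec:upper}

We think of $n$ as uniformly distributed modulo a sufficiently divisible integer, so that its residues modulo powers of different primes are independent. We use $\E$ for this and for any auxiliary randomness, and write $\|f\|_m=(\E|f|^m)^{1/m}$. Levels are unchanged by translation and multiply under products.

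A function $W$ of level $\sqrt x$ is a trigonometric polynomial whose frequencies have denominators at most $\sqrt x$. The dual form of the large sieve inequality \cite{MV} therefore gives
\[
\sum_{n\le x}W(n)^2\le 2x\,\E W^2.
\]
Call a set of integers \emph{$\kappa$-small} if its indicator function is at most $F$, where $F$ is a finite sum of squares of functions of level $\sqrt x$ and $\E F\le\kappa$. For $n\ge\sqrt x$ we have $\pi(n+h)-\pi(n)\le N_{\sqrt x}(n)$. Hence, if $\{n:N_z(n)\ge k\}$ is $\kappa$-small for some $z\le\sqrt x$, then
\begin{equation}\label{eq:transfer}
I(x;k,h)\le2\kappa x+\sqrt x\qquad\text{and}\qquad I^*(x;k,h)\le\kappa.
\end{equation}

We use smoothed Selberg weights, which we evaluate by the Fourier method of \cite[Appendix D]{GT} and \cite[Section 4]{Poly}. Fix a smooth function $\chi:\R\to[0,1]$ supported in $[-1,1]$ with $\chi(0)=1$. Implied constants may depend on $\chi$. For $R>1$ and a finite set $U$ of primes, put
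\[
\Lambda_R(U):=\sum_{d\mid\prod_{p\in U}p}\mu(d)\chi\Big(\frac{\log d}{\log R}\Big),
\]
so that $\Lambda_R(\varnothing)=1$.

\begin{lemma}\label{lem:weights}
Let $1<y\le R$. Let $U$ contain each prime $p\le y$ independently with probability $q_p$, where $0\le q_p\le\min\{1/2,2/p\}$, and no other primes. Then for $m\in\{2,4\}$,
\[
\E\Lambda_R(U)^m=\Big(1+O\Big(\frac{\log y}{\log R}\Big)\Big)\prod_{p\le y}(1-q_p).
\]
\end{lemma}

\begin{proof}
Write $\chi(t)=\int\widehat\chi(\xi)e^{i\xi t}\,d\xi$, where $\widehat\chi$ decays rapidly and has integral $1$. Then
\[
\frac{\E\Lambda_R(U)^m}{\prod_{p\le y}(1-q_p)}=\int_{\R^m}\prod_{p\le y}\Big(1+\frac{q_p}{1-q_p}\prod_{l=1}^m\big(1-p^{i\xi_l/\log R}\big)\Big)\prod_{l=1}^m\widehat\chi(\xi_l)\,d\xi_l.
\]
Put $T=2+\max_l|\xi_l|$. The product over $p$ differs from $1$ by at most $\Sigma e^\Sigma$, where
\begin{equation}\label{eq:Sigma}
\Sigma\ll\sum_{p\le y}\frac1p\min\Big\{1,\frac{T\log p}{\log R}\Big\}\ll\min\Big\{\log T,\ \frac{T\log y}{\log R}\Big\}.
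\end{equation}
The first bound in the last minimum follows on splitting the sum at $R^{1/T}$. So the product is $1+O(T^{O(1)}\log y/\log R)$, and integrating gives the lemma.
\end{proof}

From now on $w:=4h^2$, so that $w\le h^4$, and $z\ge w$ is a parameter. Let $U_j=U_j(n)$ be the set of primes in $(w,z]$ that divide $n+j$. Let $U_1^*,\dots,U_h^*$ be independent random sets, each containing each prime $p\in(w,z]$ independently with probability $q_p=1/(p-h+1)$.

Since $q_p/(1-q_p)=1/(p-h)$, the sets $U_j^*$, conditioned on being pairwise disjoint, have exactly the joint law of the sets $U_j$. They fail to be disjoint with probability at most $\binom h2\sum_{p>w}q_p^2\le\frac12$. Therefore
\begin{equation}\label{eq:domination}
\E\,G(U_1,\dots,U_h)\le2\,\E\,G(U_1^*,\dots,U_h^*)\qquad\text{for every }G\ge0.
\end{equation}
Put $\theta:=\E\Lambda_z(U_1^*)^2$. By Lemma \ref{lem:weights} and Mertens' theorem,
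\begin{equation}\label{eq:theta}
\theta+\E\Lambda_z(U_1^*)^4\ll\frac{\log w}{\log z}.
\end{equation}

The next proposition is the main step. In it, the function $a$ sifts by the primes up to $w$.

\begin{proposition}\label{prop:main}
Let $0<\ep\le\frac12$, and let $k,r$ be positive integers with $k\ge1000\ep^{-4}r$. Let $a\ge0$ be a function of level $L$ and period $P(w)$, with $a(n)=1$ whenever $(n,P(w))=1$. Put $A_v(n)=\sum_{j\le h}a(n+j)^v$ for $v=1,2$. If $(Lz^2)^r\le\sqrt x$, then the set
\[
\mathcal E=\{n:N_z(n)\ge k,\ \theta A_1(n)\le(1-\ep)k\}
\]
is $\kappa$-small with
\[
\kappa=\Big(\frac{C_1r}{k^2}\,\frac{\log w}{\log z}\,\|A_2\|_r\Big)^r,
\]
where $C_1$ depends only on $\ep$ and $\chi$.
\end{proposition}

\begin{proof}
Let $m=\lceil8/\ep\rceil r\le9r/\ep$. Give each of $1,\dots,h$ one of $m$ colours, independently and uniformly at random, and put
\[
S_i(n)=\sum_{j\text{ of colour }i}a(n+j)\big(\Lambda_z(U_j(n))^2-\theta\big)\qquad(1\le i\le m).
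\]
For each colouring, $S_i$ has level $Lz^2$.

Fix $n\in\mathcal E$, and mark $k$ indices $j$ with $(n+j,P(z))=1$. Let $K_i$ be the number of marked indices of colour $i$, and let $D_i$ be the sum of $\theta a(n+j)$ over all $j$ of colour $i$. Then $S_i(n)\ge K_i-D_i$. By Markov's inequality, $D_i>(1-\ep/2)k/m$ with probability at most $(1-\ep)/(1-\ep/2)\le1-\ep/2$. By Chebyshev's inequality, $K_i<(1-\ep/4)k/m$ with probability at most $16m/(\ep^2k)\le\ep/4$. Thus each colour satisfies
\[
S_i(n)\ge\frac{\ep k}{4m}
\]
with probability at least $\ep/4$. The number of such colours is at most $m$ and has mean at least $\ep m/4$. It is therefore at least $r$ with probability at least $\ep/4-r/m\ge\ep/8$. Consequently the function
\[
F(n)=\frac8\ep\Big(\frac{4m}{\ep k}\Big)^{2r}\,\E_{\mathrm{colouring}}\sum_{\substack{J\subset\{1,\dots,m\}\\|J|=r}}\ \prod_{i\in J}S_i(n)^2
\]
is at least $1$ on $\mathcal E$. It is a finite sum of squares of functions of level $\sqrt x$.

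To bound its mean, fix the colouring and the residue of $n$ modulo $P(w)$. This fixes the numbers $a(n+j)$. By \eqref{eq:domination} we may replace each $U_j$ by $U_j^*$ at the cost of a factor $2$. The sums $S_i$ then become independent with mean zero, and by \eqref{eq:theta} their variances $v_i$ satisfy $\sum_iv_i\ll A_2(n)\log w/\log z$. The mean of the sum over $J$ is now
\[
\sum_{|J|=r}\prod_{i\in J}v_i\le\frac1{r!}\Big(\sum_iv_i\Big)^r.
\]
Averaging over $n$ modulo $P(w)$ and using $r!\ge(r/e)^r$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
We may assume that $k$ is an integer. By the Brun--Titchmarsh inequality \cite{MV}, we may also assume that $k\le\min\{h,2h/\log h\}$. (The same inequality for integers free of prime factors up to $x$ is not needed for $I^*$: if $k$ is larger than this, the proof below shows that $N_{h^{1/8}}(n)\ll h/\log h$ for all $n$, and any absolute constant can replace the $2$.) Let $\eta>0$ be a small absolute constant, let $C=1/\eta$, and put
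\[
r=\Big\lfloor\frac{\eta k}{1+\la}\Big\rfloor\ge\frac{\eta k}{2(1+\la)},\qquad z=x^{1/(8r)},\qquad\beta=\frac\la{(1+\la)^2}.
\]
Then $r\le2\eta\log x/\log h$, so that $z\ge h^4\ge w$.

Let $R=h^{1/8}$ and $a(n)=\Lambda_R(\{p\le R:p\mid n\})^2$. This has level $L=R^2\le z^2$, so $(Lz^2)^r\le\sqrt x$. For $v=1,2$, the function $a^v$ is a sum of at most $R^4=\sqrt h$ terms $c_d\one_{d\mid n}$ with $|c_d|\le1$. Lemma \ref{lem:weights} therefore gives, for every $n$,
\[
A_v(n)=h\,\E a^v+O(\sqrt h)\ll\frac h{\log h}.
\]
By \eqref{eq:theta}, $\theta A_1(n)\ll h/\log z=8r\la\le8\eta k$. For small $\eta$ we thus have $\theta A_1(n)\le k/2$ for all $n$, and also $k\ge16000r$. Proposition \ref{prop:main} with $\ep=\frac12$ shows that $\{N_z\ge k\}$ is $\kappa$-small, where
\[
\kappa^{1/r}\ll\frac{rh}{k^2\log z}=\frac{8\la r^2}{k^2}\le8\eta^2\beta.
\]
So $\kappa\le\beta^r$ when $\eta$ is small enough.

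By \eqref{eq:transfer}, it remains to check that $r\log(1/\beta)\le\frac12\log x$. If $\la\ge1$, then $1/\beta\le4\la\le h^3$, so $r\log(1/\beta)\le6\eta\log x$. If $\la<1$, then $r\le\eta h=\eta\la\log x$, so $r\log(1/\beta)\le\eta\la\log(4/\la)\log x\le2\eta\log x$. This proves the first bound with $c=\eta/2$, and \eqref{eq:main} follows because $\beta\le1/(2+\la)$.
\end{proof}

\subsection{The constant: Proof of Theorem \ref{thm:sharp}}

The last proof lost constant factors in \eqref{eq:theta} and by ignoring the primes between $h^{1/8}$ and $w$. We now remove both losses.

\begin{lemma}\label{lem:theta}
As $h\to\infty$ and $\log z/\log w\to\infty$, we have $\theta V(w)\log z\to\int_0^\infty\chi'(t)^2\,dt$.
\end{lemma}

\begin{proof}
Write $e^t\chi(t)=\int\phi(\xi)e^{-i\xi t}\,d\xi$, and put $\alpha=(1+i\xi)/\log z$ and $\alpha'=(1+i\xi')/\log z$. Because of the support of $\chi$, admitting primes above $z$ does not change $\theta$. Hence $\theta=\iint\phi(\xi)\phi(\xi')K\,d\xi\,d\xi'$, where
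\[
K=\prod_{p>w}\big(1-q_p+q_p(1-p^{-\alpha})(1-p^{-\alpha'})\big).
\]
We treat the primes $p\le z$ as in \eqref{eq:Sigma}, and the others using $\sum_{p>z}p^{-1-1/\log z}\ll1$. This gives $|K|V(w)\log z\ll(2+|\xi|+|\xi'|)^{O(1)}$.

Let $\zeta_w$ be the zeta function with its Euler factors at $p\le w$ removed. For fixed $\xi$ we have $\zeta_w(1+\alpha)\sim V(w)/\alpha$. Since $q_p=1/p+O(h/p^2)$, for fixed $\xi,\xi'$ we get
\[
K\sim\frac{\zeta_w(1+\alpha+\alpha')}{\zeta_w(1+\alpha)\zeta_w(1+\alpha')}\sim\frac1{V(w)\log z}\cdot\frac{(1+i\xi)(1+i\xi')}{2+i\xi+i\xi'}.
\]
Now apply dominated convergence. The resulting double integral equals $\int_0^\infty\chi'(t)^2\,dt$, as one sees by squaring $-\chi'(t)=\int\phi(\xi)(1+i\xi)e^{-(1+i\xi)t}\,d\xi$ and integrating over $t>0$.
\end{proof}

Let $s,\ell$ be fixed positive integers, and put $R=h^{1/8}$ and $y=R^{1/s}$. Let $\omega(n)$ count the prime factors of $n$ in $(y,w]$, and define
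\[
b(n)=\Lambda_R(\{p\le y:p\mid n\})^2,\qquad\psi(u)=\sum_{l=0}^{2\ell}(-1)^l\binom ul,\qquad a(n)=b(n)\psi(\omega(n)).
\]
Here $\psi$ is the weight of Brun's pure sieve: $\psi(0)=1$, and $0\le\psi(u)=\binom{u-1}{2\ell}\le\binom u{2\ell+1}$ for integers $u\ge1$. Thus $a$ is as in Proposition \ref{prop:main}, with $L=h^{8\ell+1}$. For $v=1,2$, define $Z_v$ by
\begin{equation}\label{eq:split}
A_v(n)=\E\big(\psi(\omega)^v\big)\sum_{j\le h}b(n+j)^v+Z_v(n).
\end{equation}

\begin{lemma}\label{lem:conc}
For $v=1,2$ and all $m\ge2$, we have $\|Z_v\|_m\ll_{s,\ell}hy^{-1/2}(m+\log h)^{4\ell+1}$.
\end{lemma}

\begin{proof}
Condition on $n$ modulo $P(y)$, which fixes $c_j=b(n+j)^v\ge0$. Expanding $b^v$ as in the previous proof, we find that $\sum_jc_j\ll h$. In the same way, the sum of $c_j$ over any residue class modulo a prime $p>y$ is $\ll h/p+\sqrt h\ll h/y$.

Now $Z=Z_v$ is a function, with mean zero, of the independent residues of $n$ modulo the primes $p\in(y,w]$. Let $n'$ be an independent copy of $n$, and let $Z^{(p)}$ be the value of $Z$ when $n\bmod p$ is replaced by $n'\bmod p$. The moment form of the Efron--Stein inequality \cite[Theorem 2]{BBLM} gives
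\[
\|Z\|_m\ll\sqrt m\,\Big\|\Big(\sum_p(Z-Z^{(p)})^2\Big)^{1/2}\Big\|_m.
\]
Put $M=\max_{j\le h}\omega(n+j)$ and $t_p=\sum_{j:\,p\mid n+j}c_j$. Define $M'$ and $t_p'$ likewise using $n'$, with the same $c_j$. Changing one residue changes each $\omega(n+j)$ by at most $1$, and only when $p\mid n+j$ or $p\mid n'+j$. Hence $|Z-Z^{(p)}|\ll(1+M)^{4\ell}(t_p+t'_p)$. Also
\[
\sum_pt_p^2\le\max_pt_p\cdot\sum_pt_p\ll\frac hy\cdot hM,
\]
and similarly for $t'_p$. So $\sum_p(Z-Z^{(p)})^2\ll h^2y^{-1}(1+M+M')^{8\ell+1}$. Finally,
\[
\E e^M\le h\prod_{y<p\le w}\Big(1+\frac{e-1}p\Big)\ll_sh,
\]
so that $\|M\|_t\ll_s t+\log h$ for all $t\ge1$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Assume $\ep\le1$ and put $\eta=\ep/100$. Constants may depend on $\ep$. The theorem is trivial for $\la\le C$, so we may take $\la$, and hence $h$, to be large.

Choose $\chi$, approximating $1-t$ on $[0,1]$, with $\int_0^\infty\chi'(t)^2\,dt\le1+\eta$. By Lemma \ref{lem:weights}, choose $s$ so that $\E b\le(1+\eta)V(y)$. We have $\sum_{y<p\le w}1/p\ll_s1$ and $V(w)/V(y)\gg_s1$. So we can then choose $\ell$ so that
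\[
\E\psi(\omega)\le\frac{V(w)}{V(y)}+\frac1{(2\ell+1)!}\Big(\sum_{y<p\le w}\frac1p\Big)^{2\ell+1}\le(1+\eta)\frac{V(w)}{V(y)}.
\]
Finally take $\delta$ small in terms of these choices.

Put $m=48sr$. As $r\le h^\delta$, Lemma \ref{lem:conc} gives $\|Z_v\|_m\le hy^{-1/3}$. Since $\sum_jb(n+j)^v=h\,\E b^v+O(\sqrt h)$, it follows from \eqref{eq:split} that $\|A_2\|_r\ll h/\log h$. It also follows that
\begin{equation}\label{eq:A1}
A_1(n)\le(1+3\eta)hV(w)
\end{equation}
unless $Z_1(n)>hy^{-1/6}$. The indicator of this exceptional set is at most $(y^{1/6}Z_1/h)^m$. That is the square of a function of level $L^{m/2}\le\sqrt x$, and its mean is at most $y^{-m/6}=h^{-r}$. So the exceptional set is $h^{-r}$-small.

Let $z=x^{(1-\eta)/(4r)}$ and $k=\lceil(4+\ep)r\la\rceil$. The hypothesis $r\log h\le\delta\log x$ ensures that $(Lz^2)^r\le\sqrt x$ and that $\log z/\log w$ is large. When \eqref{eq:A1} holds, Lemma \ref{lem:theta} gives
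\[
\theta A_1(n)\le(1+2\eta)(1+3\eta)\frac h{\log z}=\frac{(1+2\eta)(1+3\eta)}{1-\eta}\,4r\la\le(1-\eta)k.
\]
Since $\la$ is large, Proposition \ref{prop:main} applies with $\eta$ in place of $\ep$. It shows that $\{N_z\ge k\}$ is $(\kappa+h^{-r})$-small, where $\kappa^{1/r}\ll rh/(k^2\log z)\ll1/\la$. The theorem now follows from \eqref{eq:transfer}, because $x^{-1/2}\le h^{-r}\le\la^{-r}$.
\end{proof}

\section{Proof of Theorem \ref{thm:series} and the corollaries}\label{sec:series}

Let $\mathfrak S_h(\mcH)$ be the part of $\mathfrak S(\mcH)$ coming from the primes $p\le h$. The probability that every element of $n+\mcH$ is coprime to $P(h)$ is $V(h)^{|\mcH|}\mathfrak S_h(\mcH)$. Therefore
\begin{equation}\label{eq:factorial}
k!\sum_{\substack{\mcH\subset[1,h]\\|\mcH|=k}}\mathfrak S_h(\mcH)=\frac{\E\,N_h(N_h-1)\cdots(N_h-k+1)}{V(h)^k}.
\end{equation}
The remaining factor $\prod_{p>h}(1-k/p)(1-1/p)^{-k}$ is at most $1$, and it is $\exp(O(k^2/h))$ if $k\le h/2$. For $2\le y\le y'\le h$, averaging, the upper bound sieve and the inequality $N_{y'}\le N_y$ give
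\begin{equation}\label{eq:sigma}
1\le\sigma(h,y)\ll1,\qquad\sigma(h,y')\le\sigma(h,y)\frac{V(y)}{V(y')}.
\end{equation}

\begin{lemma}[After \cite{BFT}]\label{lem:martingale}
For $2\le y\le h$ and $r\ge1$,
\[
\Big\|\frac{N_h}{hV(h)}\Big\|_r\le\sigma(h,y)+O\Big(\sqrt{\frac{r\log y}y}\Big),
\]
and the error term can be omitted if $y=h$.
\end{lemma}

\begin{proof}
As $p$ runs through the primes, $N_p/V(p)$ is a martingale. For $p\le h$, the number of indices removed by $p$ and its conditional mean both lie in $[0,2h/p]$. So the increment at $p$ is $O(h\log p/p)$. The squares of these bounds, for $y<p\le h$, sum to $O(h^2\log y/y)$. By the Azuma--Hoeffding inequality,
\[
\Big\|\frac{N_h}{V(h)}-\frac{N_y}{V(y)}\Big\|_r\ll h\sqrt{\frac{r\log y}y}.
\]
Since $N_y/V(y)\le h\sigma(h,y)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:series}]
We may assume that $k\le h$. By \eqref{eq:factorial}, $T_k(h)^{1/k}\le\|N_h/V(h)\|_k$. Apply Lemma \ref{lem:martingale} with $y=\min\{h,k(\log k)^2\}$, or with $y=2$ if $k\le2$. By \eqref{eq:sigma} we get $T_k(h)^{1/k}\ll h$, and $T_k(h)^{1/k}\le(1+o(1))\sigma(h,k)h$ as $k\to\infty$.

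For the lower bound take $y=k/\log k$, and restrict $n$ to a class modulo $P(y)$ on which $N_y$ is largest. This class has probability $e^{-o(k)}$. On it the mean of $N_h$ is $hV(h)\sigma(h,y)$, and $k=o(hV(h))$. Jensen's inequality for the convex function $\max\{N_h-k,0\}^k$, together with \eqref{eq:factorial}, gives $T_k(h)^{1/k}\ge(1-o(1))\sigma(h,y)h$. Finally, $\sigma(h,y)\ge(1-o(1))\sigma(h,k)$ by \eqref{eq:sigma}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:conj}]
Choose $\la_0\ge1$ with $\frac c2\log(2+\la_0)\ge0.37$. For $\la\ge\la_0$ the claim follows from \eqref{eq:main}, being trivial when $k<2C\la$. So assume that $1\le\la\le\la_0$, that $k\le h^{1/4}$, and that $x$ is large.

Let $\mcH\subset[1,h]$ have $r$ elements, where $1\le r\le k$. Let $C(\mcH)$ count the $n\le x$ for which no element of $n+\mcH$ has a prime factor up to $\sqrt x$. We claim that
\begin{equation}\label{eq:tuple}
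C(\mcH)\le\frac{4x\,r!\,\mathfrak S_h(\mcH)}{(\log Q)^r},\qquad Q=\sqrt x\,h^{-4r}.
\end{equation}
This is trivial if $\nu_\mcH(p)=p$ for some $p$. Otherwise let $g$ be the multiplicative function supported on squarefree integers with $g(p)=\nu_\mcH(p)/(p-\nu_\mcH(p))$. The arithmetic large sieve \cite{MV} gives $C(\mcH)\le2x/\sum_{q\le\sqrt x}g(q)$. Write $q=q_0q_1$ with $q_0\mid P(h)$ and $(q_1,P(h))=1$.

The numbers $g(q_0)V(h)^r\mathfrak S_h(\mcH)$ form a probability distribution on the divisors of $P(h)$. Under it, $\log q_0$ has mean $\sum_{p\le h}\nu_\mcH(p)(\log p)/p\le2r\log h$. By Markov's inequality,
\[
\sum_{q_0\le h^{4r}}g(q_0)\ge\frac1{2V(h)^r\mathfrak S_h(\mcH)}.
\]
For $p>h$ we have $g(p)=\sum_{l\ge1}(r/p)^l$. Hence
\[
\sum_{q_1\le Q}g(q_1)\ge\sum_{\substack{m_1\cdots m_r\le Q\\(m_1\cdots m_r,P(h))=1}}\frac1{m_1\cdots m_r}\ge\frac{(V(h)\log Q)^r}{r!}.
\]
The last step follows by induction and partial summation from the case $r=1$, which holds for all $Q\ge1$. This proves \eqref{eq:tuple}.

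The linear sieve \cite{JR} with sifting variable $4$ gives
\[
\sigma(h,h^{1/4})\le\frac{e^\gamma}2\Big(1+\int_2^3\frac{\log(t-1)}t\,dt\Big)+o(1)=1.021\ldots+o(1).
\]
By \eqref{eq:sigma} and Lemma \ref{lem:martingale} with $y=h^{1/4}(\log h)^2$, we get $\|N_h/V(h)\|_r\le1.03h$. Also $\log Q\sim\frac12\log x$. Let $J$ be the number of $n\le x$ with $N_{\sqrt x}(n)\ge k$. Summing \eqref{eq:tuple} over $\mcH$ and using \eqref{eq:factorial}, we find that
\[
\binom krJ\le4x(2.1\la)^r\qquad(0\le r\le k).
\]
Multiplying by $(2.2\la)^{-r}$ and summing over $r$ gives $J\ll x(1+1/(2.2\la))^{-k}$. For $\la\ge1$ we have $\la\log(1+1/(2.2\la))\ge\log(16/11)>0.374$. Since $I(x;k,h)\le J+\sqrt x$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:moments} and \ref{cor:BT}]
By \eqref{eq:main}, $I(x;t\la,h)\le3x\exp(-\frac c2t\log(2+\la))$ for $t\ge2C$. Integrating against $rt^{r-1}\,dt$ gives Corollary \ref{cor:moments}. For Corollary \ref{cor:BT}, take $t=\ep\log x/\log h\ge\ep/\delta$. Since $\la\ge h^{\ep/2}$, the bound is then at most $3x^{1-c\ep^2/4}$.
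\end{proof}

\section{The limit of the sieve}\label{sec:limit}

To prove Theorem \ref{thm:limit} we perturb the distribution of $n$ until the interval typically contains $k$ integers with no prime factor up to $x$. The mean of a function of level $x$ will be a polynomial of low degree in the size of the perturbation, so it cannot change too quickly. The use of duality and of extremal problems for polynomials to study sieves goes back to Selberg \cite{Sel}; see \cite{BGP} for related ideas on limited independence.

We use Bernstein's inequality in the following form. If a complex polynomial $\Phi$ has degree at most $s$, then
\begin{equation}\label{eq:bernstein}
|\Phi(\zeta)|\le(3|\zeta|)^s\max_{-1\le t\le1}|\Phi(t)|\qquad(\zeta\in\mathbb C,\ |\zeta|\ge1).
\end{equation}
The perturbation of a single integer comes from a finite version of Selberg's parity example, which we prove in Section \ref{sec:parity}.

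\begin{lemma}\label{lem:parity}
Let $0<\ep<\frac1{10}$ and $K\ge1$. There exist numbers $0<\tau=t_0<\dots<t_B=K$ and $0<\rho\le\frac12$, positive integers $M_1,\dots,M_B$, and a probability measure $\mathbf Q$ on $\prod_{b=1}^B\{0,1\}^{M_b}$ with the following properties.
\begin{enumerate}
\item[(i)] Give each coordinate in the $b$th block the weight $t_{b-1}$. Under $\mathbf Q$, the coordinates in any set of total weight at most $1$ are independent, and each equals $1$ with probability $\rho$.
\item[(ii)] $\mathbf Q(\mathbf 0)\ge2(1-\ep)e^\gamma\tau$.
\item[(iii)] With $\ell_b=\log(t_b/t_{b-1})$, we have $M_b\ge\ell_b/\rho+\rho^{-2/3}$ and $\rho^{1/3}\sum_b\ell_b\le\ep/4$.
\end{enumerate}
\end{lemma}

The largest primes can be handled more crudely. A function of variables $\xi_p\in\{0,1\}$ will be said to have level $x$ if it is a linear combination of monomials $\prod_{p\mid d}\xi_p$ with $d\le x$.

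\begin{lemma}\label{lem:large}
Let $Z$ be sufficiently large, let $1\le N\le Z/2$, and let $x=Z^u$ with $u\ge1$. For $Z<p\le x$, let $\xi_p$ be independent Bernoulli variables of mean $N/p$. If $f\ge0$ has level $x$, then
\[
f(\mathbf 0)\le\big(90(1+N/u)\big)^{2u}\,\E f.
\]
\end{lemma}

\begin{proof}
We set the variables to zero one block $Z^{2^l}<p\le Z^{2^{l+1}}$ at a time, for $l=0,1,\dots$. At stage $l$, let $\Phi(t)$ be the mean of $f$ when the earlier blocks are zero and the means in the current block are multiplied by $t$. This is a polynomial of degree at most $v=u/2^l$.

The means in the block are each at most $\frac12$, and their sum is at most $N$. Put $\beta=v/(v+N)$. For $1-\beta\le t\le1$, the probability of each configuration is at most $e^{2\beta N}\le e^{2v}$ times its value at $t=1$. So $0\le\Phi(t)\le e^{2v}\Phi(1)$ on this interval. Rescaling the interval to $[-1,1]$ and using \eqref{eq:bernstein}, we get
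\[
\Phi(0)\le(6/\beta)^ve^{2v}\Phi(1)\le\big(45\cdot2^l(1+N/u)\big)^{u/2^l}\Phi(1).
\]
Multiplying these inequalities proves the lemma, since $\sum_{l\ge0}2^{-l}=\sum_{l\ge0}l2^{-l}=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Let $\ep<\frac1{10}$, and apply Lemma \ref{lem:parity} with $K=2/\ep$. Constants may depend on $\ep$. Define $Y$, $z$, $s$ and $N$ by
\[
\log Y=\frac{2(1-\ep)^5h}k,\quad z=Y^\tau,\quad s=\frac{\log x}{\log Y}=\frac k{2(1-\ep)^5\la},\quad N=\lceil(1-\ep)hV(z)\rceil.
\]
If $C$ is large and $\delta$ is small, then $h$ and $k$ are large, $z\ge h^2$, and $Y^K\le x$. Also $N\asymp k\asymp s\la$.

Let $F$ be as in the definition of $I^*$. By the Chinese remainder theorem, $F$ is a linear combination of products $\prod_{p\mid d}\phi_p(n)$ with $d\le x$, where $\phi_p$ depends on $n$ modulo a power of $p$. Suppose that we condition separately at each prime, either on a fixed event or on the value of a variable $\xi_p\in\{0,1\}$. Then the conditional mean of $F$ is a nonnegative function of the $\xi_p$ of level $x$. We treat three ranges of primes in turn.

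\emph{Primes up to $z$.} We have $\E N_z=hV(z)$ and
\[
\E N_z^2\le hV(z)+V(z)^2\sum_{\substack{j,j'\le h\\ j\ne j'}}\frac{|j-j'|}{\varphi(|j-j'|)}\ll(hV(z))^2.
\]
By the Paley--Zygmund inequality, $N_z\ge N$ with probability $\gg1$. Fix a class $\mathcal C$ modulo $P(z)$ on which this holds, and a set $S$ of exactly $N$ indices $j\le h$ with $(n+j,P(z))=1$ on $\mathcal C$. It is enough to bound $\E(F\mid\mathcal C)$ from below.

\emph{Primes above $Y^K$.} Let $\mathcal D$ be the event that no prime in $(Y^K,x]$ divides any $n+j$ with $j\in S$. Each such prime divides one of these integers with probability $N/p$. Lemma \ref{lem:large} with $u=s/K$ gives
\begin{equation}\label{eq:CD}
\E(F\mid\mathcal C,\mathcal D)\le e^{O(s)}\la^{\ep s}\,\E(F\mid\mathcal C).
\end{equation}

\emph{Primes in $(z,Y^K]$.} We generate the residues of $n$ in two steps, independently for each prime $p$. First, $p$ receives each label $j\in S$ with probability $1/(\rho p)$, and otherwise receives no label. This is possible because $p>h^2$. Second, each labelled prime receives a Bernoulli variable $\xi_p$ of mean $\rho$. If $p$ has label $j$ and $\xi_p=1$, we take $n\equiv-j\pmod p$. In all other cases $n$ is uniform among the $p-N$ classes outside $-S$. The resulting residue is uniform modulo $p$, and we lift it uniformly to higher powers of $p$. Once the labels are fixed, different indices $j$ are governed by disjoint sets of independent variables.

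Call $j\in S$ \emph{good} if, for each $b$, at most $M_b$ primes in $(Y^{t_{b-1}},Y^{t_b}]$ have label $j$. The number of such primes has mean $\ell_b/\rho+o(1)$ as $z\to\infty$, and its variance is at most its mean. By (iii) and Chebyshev's inequality, each $j$ is good with probability at least $1-\ep/2$. So with probability at least $\frac12$, at least $(1-\ep)N$ indices are good. Fix such a labelling.

Let $f(\xi)$ be the mean of $F$ given $\mathcal C$, $\mathcal D$, the labelling and the $\xi_p$. Then $f\ge0$ has level $x$. Moreover $f(\xi)\ge1$ whenever at least $k$ indices $j\in S$ have all their variables equal to zero, since those $n+j$ have no prime factor up to $x$.

For good $j$, identify its variables with distinct coordinates in the corresponding blocks of Lemma \ref{lem:parity}. Let $1+g_j$ be the density, with respect to the law of these variables, of the marginal of $\mathbf Q$ on those coordinates. For other $j$ put $g_j=0$. Then $|g_j|\le\rho^{-(M_1+\dots+M_B)}\ll1$. By (i),
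\begin{equation}\label{eq:orth}
\E\Big(g_j\prod_{p\mid d}\xi_p\Big)=0
\end{equation}
whenever $d\le Y$ is a product of distinct primes with label $j$, including $d=1$. Define
\[
\Phi(t)=\E\Big(f\prod_{j\in S}(1+tg_j)\Big).
\]

We need three facts about $\Phi$. First, its degree is at most $s$. Indeed, take a monomial of $f$ and write its modulus as $d=\prod_jd_j$ according to the labels. Since $d\le Y^s$, any set $J$ of more than $s$ indices contains some $j$ with $d_j\le Y$. By \eqref{eq:orth} and independence, the monomial is orthogonal to $\prod_{j\in J}g_j$.

Second, $\Phi(1)\ge\frac12$. Under the probability measure with density $\prod_j(1+g_j)$, the groups of variables belonging to different indices are still independent. By (ii) and Mertens' theorem, the expected number of indices whose variables all vanish is at least
\[
(1-\ep)N\cdot2(1-\ep)e^\gamma\tau\ge\frac{2(1-\ep)^4h}{\log Y}=\frac k{1-\ep}.
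\]
As $k$ is large, Chebyshev's inequality shows that this number is at least $k$ with probability at least $\frac12$.

Third, for real $t$ with $|t|\le\la^{-1/2}$, the nonnegativity of $f$ gives
\[
|\Phi(it)|\le\E\Big(f\prod_{j\in S}(1+t^2g_j^2)^{1/2}\Big)\le e^{O(N/\la)}\Phi(0)=e^{O(s)}\Phi(0).
\]

Applying \eqref{eq:bernstein} to the polynomial $\zeta\mapsto\Phi(i\zeta/\sqrt\la)$ at $\zeta=-i\sqrt\la$, we obtain
\[
\tfrac12\le\Phi(1)\le e^{O(s)}\la^{s/2}\,\Phi(0).
\]
Now $\Phi(0)$ is the mean of $F$ given $\mathcal C$, $\mathcal D$ and the labelling. Averaging over labellings, using \eqref{eq:CD}, and averaging over $\mathcal C$, we conclude that
\[
\E F\ge e^{-O(s)}\la^{-(1/2+\ep)s}.
\]
Since $(\frac12+\ep)s=(1+2\ep)(1-\ep)^{-5}k/(4\la)$, the theorem follows on rescaling $\ep$.
\end{proof}

\subsection{The parity example: Proof of Lemma \ref{lem:parity}}\label{sec:parity}

Put $\eta=\ep/10$. By Lemma \ref{lem:weights}, we can fix $\tau\le\eta/2$ so that, for all large $Y$, the function
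\[
W(n)=\Lambda_{Y^{\eta/2}}(\{p\le Y^\tau:p\mid n\})^2
\]
has mean at most $(1+\eta)V(Y^\tau)$. Fix $\tau=t_0<\dots<t_B=K$ with $t_b\le(1+\eta)t_{b-1}$. For small $\rho$ put $M_b=\lceil\ell_b/\rho+\rho^{-2/3}\rceil$, so that (iii) holds. Suppose, for a contradiction, that there are arbitrarily small $\rho$ for which no measure satisfies both (i) and (ii).

Let $\E_\rho$ denote the mean when all coordinates are independent of mean $\rho$. By linear programming duality, the largest value of $\mathbf Q(\mathbf 0)$ subject to (i) is the smallest value of $\E_\rho f$. Here $f$ ranges over linear combinations of monomials of weight at most $1$ with $f\ge0$ and $f(\mathbf 0)\ge1$. Averaging over permutations within the blocks, we may take
\begin{equation}\label{eq:poly}
f=\sum_{i_1t_0+\dots+i_Bt_{B-1}\le1}c_{\mathbf i}\prod_{b=1}^B\binom{\omega_b}{i_b},
\end{equation}
where $\omega_b$ is the number of ones in block $b$. By assumption there are such functions with $\E_\rho f<2(1-\ep)e^\gamma\tau$, along a sequence $\rho\to0$.

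As $\rho\to0$, the $\omega_b$ tend in law to independent Poisson variables with means $\ell_b$. Since $f\ge0$, its value at each fixed $(\omega_1,\dots,\omega_B)$ stays bounded. The coefficients $c_{\mathbf i}$ are finite differences of these values, so they also stay bounded. Passing to a subsequence, we obtain a fixed polynomial $f$ of the form \eqref{eq:poly} which is nonnegative on $\Z_{\ge0}^B$, has $f(\mathbf 0)\ge1$, and satisfies
\[
\sum_{\mathbf i}c_{\mathbf i}\prod_b\frac{\ell_b^{i_b}}{i_b!}\le2(1-\ep)e^\gamma\tau.
\]

We turn $f$ into a sieve. Let $Y\to\infty$, let $\omega_b(n)$ count the prime factors of $n$ in $(Y^{t_{b-1}},Y^{t_b}]$, and put
\[
G(n)=W(n)f(\omega_1(n),\dots,\omega_B(n))=\sum_{d\mid n}\gamma_d.
\]
Then $G\ge0$ and $\gamma_1\ge1$. The coefficients $\gamma_d$ are supported on squarefree $d\le Y^{1+2\eta}$, and $|\gamma_d|\ll\prod_{p\mid d}3$. By Mertens' theorem,
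\[
\sum_d\frac{\gamma_d}d=\E G\le\frac{2(1+\eta)(1-\ep)+o(1)}{\log Y}.
\]
Let $T=Y^{1+3\eta}$, and let $\Omega(n)$ count prime factors with multiplicity. The prime number theorem gives $\sum_{m\le t}(-1)^{\Omega(m)}\ll t/(\log t)^{5}$ for $t\ge2$. Since $T/d\ge Y^\eta$ and $\sum_d|\gamma_d|/d\ll(\log Y)^3$, it follows that
\[
\sum_{n\le T}\big(1-(-1)^{\Omega(n)}\big)G(n)=T\,\E G+O\Big(\frac T{(\log T)^2}\Big).
\]
Every term on the left is nonnegative, and each prime in $(Y^{1+2\eta},T]$ contributes at least $2$. So the left side is at least $(2-o(1))T/\log T$. This forces $(1+3\eta)(1+\eta)(1-\ep)\ge1$, which is false. \qed

\begin{thebibliography}{99}

\bibitem{BFT} W. Banks, K. Ford and T. Tao, \emph{Large prime gaps and probabilistic models}, Invent. Math. \textbf{233} (2023), 1471--1518.

\bibitem{BGP} I. Benjamini, O. Gurel-Gurevich and R. Peled, \emph{On $k$-wise independent distributions and Boolean functions}, arXiv:1201.3261.

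\bibitem{BBLM} S. Boucheron, O. Bousquet, G. Lugosi and P. Massart, \emph{Moment inequalities for functions of independent random variables}, Ann. Probab. \textbf{33} (2005), 514--560.

\bibitem{Fre} T. Freiberg, \emph{Biases in the distribution of primes in short intervals}, arXiv:2609.33692.

\bibitem{Fri} J. B. Friedlander, \emph{Sifting short intervals}, Math. Proc. Cambridge Philos. Soc. \textbf{91} (1982), 9--15; II, ibid. \textbf{92} (1982), 381--384.

\bibitem{Fri2} J. B. Friedlander, \emph{A weaker but simpler sieve inequality}, arXiv:2607.05707.

\bibitem{FI} J. B. Friedlander and H. Iwaniec, \emph{Opera de cribro}, Amer. Math. Soc. Colloq. Publ. 57, 2010.

\bibitem{Gal} P. X. Gallagher, \emph{On the distribution of primes in short intervals}, Mathematika \textbf{23} (1976), 4--9.

\bibitem{GT} B. Green and T. Tao, \emph{Linear equations in primes}, Ann. of Math. (2) \textbf{171} (2010), 1753--1850.

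\bibitem{Hoo} C. Hooley, \emph{On the Brun--Titchmarsh theorem. II}, Proc. London Math. Soc. (3) \textbf{30} (1975), 114--128.

\bibitem{Jha} A. Jha, \emph{The Poisson tail conjecture for primes in short intervals}, arXiv:2605.23014.

\bibitem{JR} W. B. Jurkat and H.-E. Richert, \emph{An improvement of Selberg's sieve method. I}, Acta Arith. \textbf{11} (1965), 217--240.

\bibitem{Kup} V. Kuperberg, \emph{Sums of singular series with large sets and the tail of the distribution of primes}, Q. J. Math. \textbf{74} (2023), 1457--1479; arXiv:2210.09775.

\bibitem{Mat} K. Matom\"aki, \emph{Almost primes in almost all very short intervals}, J. Lond. Math. Soc. (2) \textbf{106} (2022), 1061--1097.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{The large sieve}, Mathematika \textbf{20} (1973), 119--134.

\bibitem{Poly} D. H. J. Polymath, \emph{Variants of the Selberg sieve, and bounded intervals containing many primes}, Res. Math. Sci. \textbf{1} (2014), Art. 12.

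\bibitem{Sel} A. Selberg, \emph{Lectures on sieves}, in Collected papers, Vol. II, Springer, 1991.

\end{thebibliography}

\end{document}
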